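\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\dist{\operatorname{dist}}
\def\vol{\operatorname{vol}}
\def\re{\operatorname{Re}}

\title[Invariant metrics on linearly convex domains]
{Estimates for invariant metrics on arbitrary linearly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kobayashi metric and distance of every weakly linearly convex
domain in $\CC^n$ are determined up to factors depending only on
$n.$ This extends the Beardon--Pommerenke theorem to several
variables and covers complements of arbitrary families of
hyperplanes. The estimates for the Kobayashi metric and the Bergman
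kernel known for $\CC$-convex domains are shown to hold precisely when
the sections by complex lines are uniformly perfect, and the Bergman
metric is estimated in this case.
\end{abstract}

\maketitle

\section{Introduction and results}

We write $\DD$ for the unit disc. The Kobayashi (pseudo)metric of a
domain $D\subset\CC^n$ is
$$\kappa_D(z;X)=\inf\{1/r:\exists\varphi\in\cO(r\DD,D),\
\varphi(0)=z,\ \varphi'(0)=X\}.$$
Further, $K_D$ is the Bergman kernel on the diagonal and
$B_D=M_D/\sqrt{K_D}$ is the Bergman metric, where $M_D(z;X)$ is the
supremum of $|f'(z)X|$ over the holomorphic $f$ with $f(z)=0$ and
$\|f\|_{L^2(D)}\le1$ (cf. \cite{JP}). Put
$$d_D(z,X)=\sup\{r>0:z+r\DD X\subset D\}.$$
Minimize $d_D(z,\cdot)$ over all unit vectors, then over the unit
vectors orthogonal to the chosen minimizer, and so on. The product of
the $n$ minima is denoted by $p_D(z).$

A domain is {\it $\CC$-convex} if its non-empty sections by complex
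lines are connected and simply connected. It is {\it weakly linearly
convex} if every boundary point lies on a complex hyperplane missing
the domain. The first property implies the second (cf.
\cite{APS,Hor}). Nikolov, Pflug and Zwonek \cite{NPZ} proved that on a
$\CC$-convex domain without complex lines
\begin{equation}\label{npz}
\begin{gathered}
\frac14\le\kappa_Dd_D\le1,\qquad \frac14\le B_Dd_D\le C_n,\\
\frac1{(16\pi)^n}\le K_Dp_D^2\le\frac{(2n)!}{(2\pi)^n}.
\end{gathered}
\end{equation}
Their lower bounds come from the Koebe theorem, applied to linear
projections of $D.$

Weakly linearly convex domains form a much larger class. It contains
all planar domains and their products, the symmetrized polydiscs, and
every component of the complement of a non-empty closed union of
hyperplanes in $\mathbb P^n.$ The linear projections of such a domain
may all be onto $\CC,$ and (\ref{npz}) fails in general. We find what
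replaces the first estimate in (\ref{npz}) on the whole class, and we
determine when (\ref{npz}) survives with other constants. No
boundedness, regularity or topological assumption is made.
\smallskip

{\bf (A)} For the Kobayashi metric, lines have to be replaced by
trajectories of affine vector fields. For a complex $n\times n$ matrix
$A$ set
$$\Gamma_A(\lambda)=z+\int_0^\lambda e^{tA}X\,dt,$$
and let
$$e_D(z,X)=\sup\{r>0:\Gamma_A(r\DD)\subset D\hbox{ for some }A\}.$$
Allowing only $A=0$ would give $d_D(z,X).$ Our main result says that
these curves are almost extremal among all analytic discs.

\begin{theorem}\label{main} There is a constant $c_n>0,$ depending
only on $n,$ such that for any weakly linearly convex domain
$D\subset\CC^n$
$$\frac{c_n}{e_D(z,X)}\le\kappa_D(z;X)\le\frac1{e_D(z,X)},\qquad
z\in D,\ X\in\CC^n.$$
\end{theorem}

The proof also identifies the zeros of the metric.

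\begin{corollary}\label{zero} For such a domain, $\kappa_D(z;X)=0$ if
and only if $\Gamma_A(\CC)\subset D$ for some $A.$
\end{corollary}

Discs omitting a fixed finite set of hyperplanes have been studied
since Bloch and Cartan (see \cite{Car} and \cite[Ch. VIII]{Lan}).
Yamanoi \cite{Yam} extended this theory to subvarieties of
semi-abelian varieties. Eremenko, Xu and Zhang \cite{EXZ} recently
proved the modified Cartan conjecture from \cite{Ere} and applied it
to the Kobayashi metric of smooth subvarieties of algebraic tori. For
$2n+1$ hyperplanes in general position, Cherry and Eremenko \cite{CE}
gave a lower bound for the metric which is explicit in terms of the
arrangement. The point of Theorem \ref{main} is that the estimate is
two-sided and that $c_n$ depends neither on the number nor on the
position of the hyperplanes. It therefore applies to infinite
families, and in particular to bounded domains.
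\smallskip

{\bf (B)} The Kobayashi distance can be described by planar sections
alone. Let $D_{z,X}$ be the component of
$\{\lambda\in\CC:z+\lambda X\in D\}$ containing $0,$ and let
$\sigma_D(z;X)=\kappa_{D_{z,X}}(0;1).$ Put
$$\beta_D(z,X)=\inf\Big\{\Big|\log\frac{|b-a|}{|a|}\Big|:
a,b\in\partial D_{z,X},\ a\ne b,\ |a|=d_D(z,X)\Big\},$$
where $\inf\emptyset=\infty,$ and
$$r_D(z,X)=d_D(z,X)(1+\beta_D(z,X)).$$
By the theorem of Beardon and Pommerenke \cite{BP}, there is an
absolute constant $C$ such that
\begin{equation}\label{bp}
C^{-1}/r_D(z,X)\le\sigma_D(z;X)\le C/r_D(z,X).
\end{equation}
(All three terms vanish if $D_{z,X}$ has at most one boundary point.)

Recall that the Kobayashi distance is the integrated form of the
Kobayashi--Busemann metric $\widehat\kappa_D(z;\cdot),$ the largest
seminorm not exceeding $\kappa_D(z;\cdot)$ (cf. \cite{JP}). Define
$\widehat\sigma_D$ in the same way, i.e.
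$\widehat\sigma_D(z;X)=\inf\{\sum\sigma_D(z;Y_j):\sum Y_j=X\}.$

\begin{theorem}\label{slices} There is a constant $C_n,$ depending
only on $n,$ such that for any weakly linearly convex domain
$D\subset\CC^n$
$$\widehat\kappa_D\le\widehat\sigma_D\le C_n\widehat\kappa_D.$$
Let moreover $D$ be hyperbolic and $z\in D.$ Choose unit vectors
$u_1,\dots,u_n$ for which $|\det(u_1,\dots,u_n)|\prod_jr_D(z,u_j)$ is
at least half of its supremum. Then for $X=\sum X_ju_j\ne0$
$$C_n^{-1}\le\widehat\kappa_D(z;X)\Big(\sum_{j=1}^n
\frac{|X_j|}{d_D(z,u_j)(1+\beta_D(z,u_j))}\Big)^{-1}\le C_n.$$
\end{theorem}

For $n=1$ this is (\ref{bp}). In general it gives the Kobayashi
distance in Euclidean terms, up to a bi-Lipschitz factor depending
only on $n.$ For earlier bounds on the Kobayashi distance in this
class see \cite{NT}.

\begin{corollary}\label{hyp} A weakly linearly convex domain is
Kobayashi hyperbolic if and only if it does not contain a complex line
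with one point removed.
\end{corollary}

For finitely many hyperplanes, compare Zaidenberg's criterion for
hyperbolic embedding \cite{Zai}.
\smallskip

{\bf (C)} We now return to (\ref{npz}). Boundedness of $\beta_D$ means
that the complements of the sections $D_{z,X}$ in the Riemann sphere
are uniformly perfect, with a common constant.

\begin{theorem}\label{berg} For a weakly linearly convex domain
$D\subset\CC^n$ without complex lines, the following conditions are
equivalent (here $z\in D$ and $X\neq0$):

(i) $\sup\beta_D(z,X)<\infty;$

(ii) $\inf\kappa_D(z;X)d_D(z,X)>0;$

(iii) $\inf K_D(z)p_D^2(z)>0.$

\noindent If $\beta_D\le\beta_0,$ then there is $c>0,$ depending only
on $n$ and $\beta_0,$ such that
$$c\le\kappa_Dd_D\le1,\qquad c\le B_Dd_D\le c^{-1},\qquad
c\le K_Dp_D^2\le\frac{(2n)!}{(2\pi)^n}.$$
\end{theorem}

In the plane, the equivalence of (i) and (ii) is in \cite{BP}, and the
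statements on the Bergman invariants are due to Chen \cite{Che} and
Zheng \cite{Zhe}.

If $D_{z,X}\neq\CC$ is simply connected and $a\in\partial D_{z,X},$
then the circle $|\lambda-a|=|a|$ meets $\partial D_{z,X},$ so
$\beta_D(z,X)=0.$ Thus connectedness of the sections is not needed for
estimates of the type (\ref{npz}).

\begin{corollary}\label{runge} Let $D\subset\CC^n$ be a weakly
linearly convex domain without complex lines. If all $D_{z,X}$ are
simply connected (for example, if $D$ is Runge), then the estimates of
Theorem \ref{berg} hold with $c$ depending only on $n.$
\end{corollary}

This applies to the symmetrized polydisc, which is linearly convex and
Runge, but is not $\CC$-convex for $n\ge3$ (see \cite{NPZ2}).

\section{Proofs}

We begin with three lemmas in one variable. A {\it unit} will mean a
function $f=e^\varphi$ with $\varphi\in\cO(\DD),$ $\varphi(0)=0.$ For
$0<r<1$ the formula
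$$\tau_r(e^\varphi,e^\psi)=\max_{|\lambda|\le r}
|\varphi(\lambda)-\psi(\lambda)|$$
defines a distance between units. By the Schwarz lemma,
\begin{equation}\label{schw}
\tau_{sr}\le s\tau_r\quad(0<s\le1),\qquad
r|f'(0)-g'(0)|\le\tau_r(f,g).
\end{equation}
Given units $f_1,\dots,f_m,$ we write $T_r=\max_{i,j}\tau_r(f_i,f_j).$

The following elementary fact will be used several times.
\smallskip

(T) Take $m\ge2$ points of a metric space (repetitions are allowed)
and a spanning tree on them of least total length. Deleting an edge of
length $\delta$ splits the points into two groups at distance $\delta$
from each other. For the longest edge, $m\delta$ is at least the
diameter of the set of points.
\smallskip

The first two lemmas are quantitative relatives of the theorems in
\cite{Car,EXZ}, but we do not use those results. The passage to
subharmonic limits below follows the method of Eremenko and Sodin
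\cite{ES}. The base point is chosen as in the lemmas of Zalcman and
Rickman (cf. \cite{CE}).

\begin{lemma}\label{L1} For any $m\ge2$ there is $\eps\in(0,1)$ with
the following property. Let $f_1,\dots,f_m$ be units with
$T_{1/2}\ge1/\eps,$ and let
\begin{equation}\label{rel}
\sum_{j=1}^mb_jf_j=0,\qquad b_j\in\cO(\DD),\ |b_j|\le1.
\end{equation}
Then there are a proper subset $S$ of $\{1,\dots,m\}$ and $k\in S$
such that
$$\Big|\sum_{j\in S}b_jf_j\Big|\le me^{-\eps T_{1/2}}|f_k|\quad
\hbox{on }\tfrac12\DD.$$
\end{lemma}

\begin{proof} Let $\Delta=\frac34\DD.$ Denote by $p$ the multiple of
the Poincar\'e distance of $\Delta$ with $p(0,1/2)=1,$ by
$\Delta(a,t)$ its closed balls, and by $x_t\ge0$ the point with
$p(0,x_t)=t.$ By the three circles theorem, there is $\theta\in(0,1)$
such that
\begin{equation}\label{three}
\sup_{\Delta(a,2)}u\le\theta\sup_{\Delta(a,1)}u+\sup_{\Delta(a,3)}u^+
\end{equation}
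for all $a\in\Delta$ and all $u$ subharmonic on $\Delta$ (we allow
$u\equiv-\infty$). Put $\gamma=\theta/2.$

Suppose that for each $\nu\ge2$ there is a counterexample with
$\eps=1/\nu.$ We mostly suppress the index $\nu$ and pass to
subsequences freely. Write $f_j=e^{\varphi_j}$ and
$\Phi=\max_{i,j}|\varphi_i-\varphi_j|.$ Since $\Phi$ is bounded on
$\Delta,$ the function $\gamma^{p(0,\cdot)}\Phi$ attains its maximum
at some $a\in\Delta.$ Set $L=p(0,a)$ and $M=\Phi(a).$ Then
\begin{equation}\label{TM}
\gamma T_{1/2}\le\gamma^LM,
\end{equation}
so $M\to\infty.$ Let $\chi$ be an automorphism of $\Delta$ with
$\chi(0)=a$ and $\chi(x_L)=0.$ By the choice of $a,$
\begin{equation}\label{growth}
\Phi(\chi(w))/M\le\gamma^{L-p(x_L,w)}\le\gamma^{-p(0,w)},\qquad
w\in\Delta.
\end{equation}
Hence we may assume that the functions
$(\varphi_j-\varphi_1)\circ\chi/M$ converge locally uniformly to
$\psi_j\in\cO(\Delta),$ and that $L\to L_\infty\in[0,\infty].$ Note
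that $\max_{i,j}|\psi_i(0)-\psi_j(0)|=1.$

No difference $\psi_i-\psi_j$ is a non-zero constant. Indeed, it
vanishes at $x_{L_\infty}$ if $L_\infty<\infty,$ and otherwise its
modulus at $x_t$ is at most $\gamma^t$ for all $t,$ by (\ref{growth}).
So the relation $\psi_i\equiv\psi_j$ divides the indices into at least
two classes, and $\re\psi_i\not\equiv\re\psi_j$ if $i,j$ lie in
different classes. For each class $S$ fix $k_S\in S$ and consider the
subharmonic function
$$u_S=\frac1M\log\Big|\frac1{mf_{k_S}}\sum_{j\in S}b_jf_j\Big|
\circ\chi.$$
We have $u_S\le\max_{j\in S}|\varphi_j-\varphi_{k_S}|\circ\chi/M.$
Together with (\ref{growth}), this gives
\begin{equation}\label{plus}
\begin{gathered}
u_S^+\to0\ \hbox{ locally uniformly on }\Delta,\\
u_S\le\gamma^{t-3}\ \hbox{ on }\Delta(x_t,3),\quad0\le t\le L.
\end{gathered}
\end{equation}

Suppose that $\sup_{\Delta(0,1)}u_S\to0$ for every class $S.$ By the
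compactness theorem for subharmonic functions and the Hartogs lemma
(see \cite[Section 3.2]{Hor}), we may assume that each $u_S$ converges
in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function
which is non-positive and has maximum $0$ on $\Delta(0,1).$ This limit
is identically zero. Take a point $w$ at which all $u_S$ tend to $0$
and the numbers $\re\psi_{k_S}(w)$ are pairwise different. Then
$$\frac1M\log\Big|\sum_{j\in S}\frac{b_jf_j}{f_1}\Big|(\chi(w))\to
\re\psi_{k_S}(w).$$
As $M\to\infty,$ one of these sums eventually exceeds all the others
together in modulus, which contradicts (\ref{rel}).

Consequently, we may assume that $\sup_{\Delta(0,1)}u_S\le-2\delta$
for a fixed class $S$ and a fixed $\delta>0.$ It remains to carry this
bound to $x_L.$ Put
$$s_t=\sup_{\Delta(x_t,1)}u_S,\qquad
\eta_t=\sup_{\Delta(x_t,3)}u_S^+,\qquad l=\lfloor L\rfloor.$$
By (\ref{three}), $s_{t'}\le\theta s_t+\eta_t$ whenever $|t-t'|\le1.$
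Therefore
$$s_L\le\theta^{l+1}\Big(s_0+\sum_{t=0}^l\theta^{-t-1}\eta_t\Big).$$
By (\ref{plus}), the $t$-th term of the sum is at most
$\theta^{-1}\gamma^{-3}2^{-t},$ and it tends to $0$ for fixed $t.$ So
the sum tends to $0.$ Using (\ref{TM}), we get for large $\nu$
$$Ms_L\le-\delta\theta^{l+1}M\le-\delta\theta\gamma^LM
\le-\delta\theta\gamma T_{1/2}.$$
Since $\chi$ maps $\Delta(x_L,1)$ onto $\frac12\overline\DD,$ this is
the required inequality with $\eps=\delta\theta\gamma.$ We have a
contradiction as soon as $1/\nu<\delta\theta\gamma.$
\end{proof}

The conclusions of the next two lemmas persist when $r$ is decreased
or $C$ is increased. By dilation, the lemmas also apply on a disc
$\rho\DD,$ with $\rho r$ in place of $r.$ In their proofs $C$ denotes
various constants depending only on $m.$

\begin{lemma}\label{L2} For any $m\ge1$ there are $r\in(0,1/2)$ and
$C>0$ such that, for any units satisfying (\ref{rel}) and any
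partition $\{1,\dots,m\}=I\cup J,$
$$\Big|\sum_{j\in I}b_jf_j\Big|\le Ce^{-\tau_r(I,J)}\max_j|f_j|\quad
\hbox{on }r\DD,$$
where $\tau_r(I,J)=\inf\{\tau_r(f_i,f_j):i\in I,\ j\in J\}.$
\end{lemma}

\begin{proof} The sum vanishes if $I$ or $J$ is empty, which covers
$m=1.$ We use induction on $m.$ Let $\eps$ be given by Lemma \ref{L1}
and write $T=T_{1/2}.$ If $T<1/\eps,$ any $C\ge me^{1/\eps}$ will do.

Otherwise take $S$ and $k$ from Lemma \ref{L1}, and put
$h=\sum_{j\in S}b_jf_j$ and $\rho=\eps/4.$ By (\ref{schw}),
$T_\rho\le\eps T/2.$ Hence
\begin{equation}\label{h}
|h|\le me^{-T_\rho}\min_j|f_j|\quad\hbox{on }\rho\DD.
\end{equation}
Choose $l\notin S.$ Replace $b_k$ by $b_k-h/f_k$ and $b_l$ by
$b_l+h/f_l,$ keeping the other coefficients. The new coefficients
$\tilde b_j$ are bounded by $m+1$ on $\rho\DD,$ and
$$\sum_{j\in S}\tilde b_jf_j=0,\qquad
\sum_{j\notin S}\tilde b_jf_j=0.$$
Apply the induction hypothesis on $\rho\DD$ to both relations, with
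the partitions induced by $I$ and $J.$ This gives the desired bound
for $\sum_{j\in I}\tilde b_jf_j,$ with some $r<\rho$ depending only on
$m.$ The last sum differs from $\sum_{j\in I}b_jf_j$ by $0$ or
$\pm h,$ so (\ref{h}) completes the proof.
\end{proof}

From this we build a partition of the identity adapted to given units.

\begin{lemma}\label{L3} For any $m\ge1$ there are $r\in(0,1)$ and
$C>0$ with the following property. For any units $f_1,\dots,f_m$ there
are linear maps $P_i:\cO(\DD)\to\cO(r\DD)$ such that $\sum_iP_ih=h$ on
$r\DD$ and, for all $i$ and $k,$
$$|h|\le|f_k|\hbox{ on }\DD\quad\Longrightarrow\quad
|P_ih|\le Ce^{-\tau_r(f_i,f_k)}|f_i|\hbox{ on }r\DD.$$
\end{lemma}

\begin{proof} For $m=1$ take the restriction map. Let $m\ge2,$ and let
$r_0$ be the radius which Lemma \ref{L2} gives when applied on
$\frac14\DD.$ By (T), there is a partition into non-empty sets $I,J$
with $\tau_{r_0}(I,J)\ge T_{r_0}/m.$ For $\rho=r_0/(2m)$ we get
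$\tau_{r_0}(I,J)\ge2T_\rho$ by (\ref{schw}).

Given $h\in\cO(\DD),$ let $(b_1,\dots,b_m)$ be the holomorphic
solution of $\sum b_jf_j=h$ on $\frac12\DD$ with the least norm in
$L^2(\frac12\DD)^m.$ It depends linearly on $h.$ Set
$$Q_Ih=\sum_{j\in I}b_jf_j,\qquad Q_Jh=\sum_{j\in J}b_jf_j.$$
The induction hypothesis, applied on $\rho\DD$ to each of the two
families of units, gives maps $P_i^I$ ($i\in I$) and $P_i^J$
($i\in J$), with a common radius $r<\rho.$ Put $P_i=P_i^IQ_I$ for
$i\in I$ and $P_i=P_i^JQ_J$ for $i\in J.$ Then $\sum P_ih=h.$

Let $|h|\le|f_k|$ and, say, $k\in I.$ Compare $(b_j)$ with the
solution whose only non-zero entry is $h/f_k.$ Minimality and the mean
value inequality show that $|b_j|\le2$ on $\frac14\DD.$ The difference
of the two solutions is a relation to which Lemma \ref{L2} applies. It
yields
$$|Q_Jh|\le Ce^{-2T_\rho}\max_j|f_j|\le Ce^{-T_\rho}\min_j|f_j|\quad
\hbox{on }\rho\DD.$$
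In particular, $|Q_Ih|\le C|f_k|$ on $\rho\DD,$ and the induction
hypothesis gives the assertion for $i\in I.$ For $i\in J$ we have
$|Q_Jh|\le Ce^{-T_\rho}|f_i|$ on $\rho\DD,$ and hence
$|P_ih|\le Ce^{-T_\rho}|f_i|$ on $r\DD.$
\end{proof}

From now on $D\subset\CC^n$ is weakly linearly convex. We use
homogeneous coordinates: a point $z$ is represented by
$\hat z=(1,z)\in\CC^{n+1},$ and the space $\CC^n$ of tangent vectors
is identified with $\{0\}\times\CC^n.$ Let $\cA$ be the set of linear
forms $H$ on $\CC^{n+1}$ such that $H(\hat w)\ne0$ for all $w\in D,$
and let
$$\cA_z=\{H\in\cA:H(\hat z)=1\},\qquad z\in D.$$
This set contains the form $H_0(x_0,\dots,x_n)=x_0.$ It is bounded
since $D$ is open, and closed by the Hurwitz theorem. Every boundary
point of $D$ is a zero of some $H\in\cA,$ so we have:
\smallskip

($*$) A connected set which meets $D,$ and on which no $H\in\cA$
vanishes, is contained in $D.$
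\smallskip

\noindent In particular,
$$\|X\|_z:=1/d_D(z,X)=\max_{H\in\cA_z}|H(X)|$$
is a seminorm. If it is a norm, then $\cA_z$ spans the dual space of
$\CC^{n+1}.$

Theorems \ref{main} and \ref{slices} both rest on the following
decomposition of the $1$-jet of an analytic disc.

\begin{proposition}\label{dec} There are $\alpha\in(0,1)$ and $C>0,$
depending only on $n,$ with the following property. Let
$\varphi\in\cO(\DD,D),$ $z=\varphi(0),$ $X=\varphi'(0).$ Then there
are $0\le k\le n,$ forms $H_1,\dots,H_k\in\cA_z$ and vectors
$v_i,y_i\in\CC^{n+1},$ $0\le i\le k,$ such that, with $\mu_i=H_i(X),$

(a) $\hat z=\sum v_i$ and $X=\sum(\mu_iv_i+y_i);$

(b) $|H(v_i)|+|H(y_i)|\le Ce^{-\alpha|H(X)-\mu_i|}$ for all
$H\in\cA_z;$

(c) $H_j(v_i)=\delta_{ij}$ and $H_j(y_i)=0$ for $0\le i,j\le k,$ and
the non-zero $y_i$ are linearly independent.
\end{proposition}

\begin{proof} All constants in this proof depend only on $n.$

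{\it Step 1: properties (a) and (b).} Put $F=(1,\varphi).$ The units
$H\circ F,$ $H\in\cA_z,$ lie in a linear space of dimension at most
$n+1.$ Take $r$ and $C$ for which Lemma \ref{L3} holds for all
$m\le n+2.$ Suppose that $n+2$ units $f_j$ have mutual
$\tau_r$-distances greater than $L.$ The matrix $((P_if_j)(0))$ has
column sums $1$ and off-diagonal entries of modulus at most $Ce^{-L}.$
For a large $L=L(n)$ it is invertible, and then the $f_j$ are linearly
independent.

It follows that there are $G_0=H_0,G_1,\dots,G_l\in\cA_z,$ $l\le n,$
such that each $H\circ F$ is within $\tau_r$-distance $L$ of one of
the units $f_j=G_j\circ F.$ Apply Lemma \ref{L3} to $f_0,\dots,f_l$ on
$r\DD,$ let the maps $P_i$ act on the components of $F,$ and put
$F_i=P_iF/f_i$ and $\alpha=r^2.$ Then $F=\sum f_iF_i$ on $\alpha\DD.$
If $\tau_r(H\circ F,f_j)\le L,$ then $|H\circ F|\le e^L|f_j|$ on
$r\DD.$ So on $\alpha\DD$ we have, by (\ref{schw}),
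\begin{equation}\label{Fi}
|H\circ F_i|\le Ce^{L-\tau_\alpha(f_i,f_j)}
\le Ce^{2L-\tau_\alpha(f_i,H\circ F)}
\le C_1e^{-\alpha|H(X)-\nu_i|},
\end{equation}
where $\nu_i=G_i(X)=f_i'(0)$ and $C_1=Ce^{2L}.$

Fix $R>0$ with $4(n+1)^2C_1e^{-\alpha R}\le1.$ Join two indices $i,j$
if $|\nu_i-\nu_j|\le R,$ and let $S_0\ni0,S_1,\dots,S_k$ be the
components of the resulting graph. For $j\ge1$ let $H_j$ be one of the
forms $G_i,$ $i\in S_j.$ Set
$$v_j=\sum_{i\in S_j}F_i(0),\qquad
y_j=\sum_{i\in S_j}\big(F_i'(0)+(\nu_i-\mu_j)F_i(0)\big).$$
Then (a) holds. Since $|\nu_i-\mu_j|\le nR$ for $i\in S_j,$ property
(b) follows from (\ref{Fi}) and the Cauchy inequality.

{\it Step 2: biorthogonality.} In terms of the seminorms
$$|w|_\mu=\max_{H\in\cA_z}|H(w)|e^{\alpha|H(X)-\mu|},\qquad
\mu\in\CC,$$
property (b) says that $|v_i|_{\mu_i}$ and $|y_i|_{\mu_i}$ are
bounded. Observe that
\begin{equation}\label{shift}
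|w|_\mu\le e^{\alpha|\mu-\mu'|}|w|_{\mu'},\qquad
|H_j(w)|\le e^{-\alpha|\mu_j-\mu|}|w|_\mu.
\end{equation}
Consider the matrix $E_{ij}=H_i(v_j).$ Its row sums equal $1.$ By
(\ref{Fi}) and the choice of $R,$ its off-diagonal entries have
modulus at most $1/(4n+4).$ Hence $E-\mathrm{Id}$ has norm at most
$1/2$ on $\ell^\infty,$ and $|\det E|\ge2^{-n-1}.$ Moreover,
$|E_{ij}|\le Ce^{-\alpha|\mu_i-\mu_j|}.$

The inverse $N=E^{-1}$ also has row sums $1.$ For $i\neq j,$ each
monomial in the cofactor giving $N_{ij}$ contains a chain
$E_{ii_1}E_{i_1i_2}\cdots E_{i_sj}.$ So the triangle inequality shows
that $|N_{ij}|\le Ce^{-\alpha|\mu_i-\mu_j|}$ for all $i,j.$ Put
$\tilde v_j=\sum_iN_{ij}v_i.$ Then $H_i(\tilde v_j)=\delta_{ij},$
$\sum\tilde v_j=\hat z,$ and $|\tilde v_j|_{\mu_j}\le C$ by
(\ref{shift}). Further,
$$X-\sum_j\mu_j\tilde v_j=\sum_i(y_i+t_iv_i),\qquad
t_i=\sum_j(\mu_i-\mu_j)N_{ij},$$
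and $|t_i|\le C.$ The left-hand side is annihilated by all $H_j.$
Hence it is fixed by the projection $\Pi w=w-\sum_jH_j(w)\tilde v_j$
onto $\bigcap_j\ker H_j.$ By (\ref{shift}), $|\Pi w|_\mu\le C|w|_\mu$
for every $\mu.$ Thus the vectors $\tilde v_i$ and
$\tilde y_i=\Pi(y_i+t_iv_i)$ have all the required properties, except
possibly the linear independence.

{\it Step 3: independence.} Among the $\tilde y_i$ choose a basis of
their span whose determinant has the largest modulus. By Cramer's
rule, every $\tilde y_i$ has coordinates of modulus at most $1$ in
this basis. So $\sum\tilde y_i=\sum s_i\tilde y_i,$ where
$|s_i|\le n+1$ and $s_i=0$ for the indices not chosen. It remains to
replace $\tilde y_i$ by $s_i\tilde y_i.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The upper bound holds
because $\Gamma_A(0)=z$ and $\Gamma_A'(0)=X.$ For the lower bound it
suffices, by homogeneity, to show that $e_D(z,X)\ge c_n$ in the
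situation of Proposition \ref{dec}.

By (c), the vectors $v_1,\dots,v_k$ and the non-zero vectors among
$y_0,\dots,y_k$ lie in $\CC^n$ and are linearly independent. Hence
there is a matrix $A$ with
$$Av_i=\mu_iv_i+y_i\quad(1\le i\le k),\qquad
Ay_i=\mu_iy_i\quad(0\le i\le k).$$
Consider the curve
$$G(\lambda)=\sum_{i=0}^ke^{\mu_i\lambda}(v_i+\lambda y_i).$$
Since $\mu_0=0,$ property (a) gives $G(0)=\hat z$ and
$G'(\lambda)=e^{\lambda A}X.$ Thus $G=(1,\Gamma_A).$

Let $H\in\cA_z$ and $g(\lambda)=e^{-\lambda H(X)}H(G(\lambda)).$ Then
$g(0)=1$ and, by (b), $|g|\le(n+1)C$ on $\alpha\DD.$ By the Schwarz
lemma, $g$ has no zeros in $c_n\DD,$ where $c_n=\alpha/(1+(n+1)C).$
Now ($*$) shows that $\Gamma_A(c_n\DD)\subset D.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{zero}] Only the necessity needs
a proof. All forms in $\cA$ vanish on $Z=\{Y:\|Y\|_z=0\}.$ By ($*$),
$D$ is the product of $Z$ and a weakly linearly convex domain. Taking
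$A=0$ on $Z,$ we may therefore assume that $\|\cdot\|_z$ is a norm.

Let $\kappa_D(z;X)=0.$ Apply Proposition \ref{dec} to discs with
derivative $RX,$ where $R\to\infty.$ By (b), the vectors $v_i,y_i$
stay bounded. Along a subsequence, $k$ is constant and $H_i,v_i$
converge. With $\mu_i=H_i(X),$ the limits satisfy
$$\hat z=\sum v_i,\qquad X=\sum\mu_iv_i,\qquad H_j(v_i)=\delta_{ij},$$
and $H(v_i)=0$ whenever $H\in\cA_z$ and $H(X)\ne\mu_i.$ As above,
$G(\lambda)=\sum e^{\mu_i\lambda}v_i$ has the form $(1,\Gamma_A).$
Since $H(G(\lambda))=e^{\lambda H(X)}\neq0,$ we get
$\Gamma_A(\CC)\subset D$ by ($*$).
\end{proof}

The next lemma describes wide annuli in the sections of $D$ in terms
of hyperplanes. For $\eta>0,$ call $Y\in\CC^n$ an {\it
$\eta$-splitting vector} at $z$ if
$$\dist(H(Y),\{0,1\})\le\eta\quad\hbox{for all }H\in\cA_z.$$

\begin{lemma}\label{split} (a) If $Y$ is $\eta$-splitting at $z,$ then
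$$\sigma_D(z;Y)\le1/\log(1+1/\eta).$$

(b) If $d_D(z,X)<\infty$ and $\beta_D(z,X)>s\ge1,$ then there is a
$2e^{-s}$-splitting vector $Y$ at $z$ such that $H_*(Y)=1$ for some
$H_*\in\cA_z.$
\end{lemma}

\begin{proof} (a) Let $H\in\cA_z$ and $h=H(Y).$ The value of $H$ at
the point $z+(e^\lambda-1)Y$ is
$$1+(e^\lambda-1)h=e^\lambda\big(1+(e^{-\lambda}-1)(1-h)\big).$$
If $|\lambda|<\log(1+1/\eta),$ then $|e^{\pm\lambda}-1|<1/\eta,$ so
this value is not zero. By ($*$), the function $e^\lambda-1$ maps the
disc of radius $\log(1+1/\eta)$ into $D_{z,Y}.$

(b) Take $a\in\partial D_{z,X}$ with $|a|=d_D(z,X).$ The annulus
$e^{-s}|a|\le|\lambda-a|\le e^s|a|$ contains $0$ and misses
$\partial D_{z,X},$ so it lies in $D_{z,X}.$ Put $Y=-aX.$ If
$H\in\cA_z$ and $h=H(Y)\ne0,$ then $a/h\notin D_{z,X}.$ Hence
$|1-1/h|<e^{-s}$ or $|1-1/h|>e^s,$ which gives $|h-1|\le2e^{-s}$ or
$|h|\le2e^{-s}.$ Finally, $z-Y\in\partial D,$ and we choose
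$H_*\in\cA_z$ vanishing at this point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slices}] Since
$\kappa_D\le\sigma_D,$ we have $\widehat\kappa_D\le\widehat\sigma_D.$
For the converse it is enough to bound $\widehat\sigma_D(z;X)$ in the
situation of Proposition \ref{dec}.

Take a shortest spanning tree on the points $\mu_0=0,\mu_1,\dots,\mu_k$
of $\CC,$ and orient it away from $\mu_0.$ For an edge $e$ going from
$\mu_i$ to $\mu_j,$ put $\delta_e=\mu_j-\mu_i.$ Let $S_e$ be the set
of indices which $e$ separates from $0,$ and let
$Y_e=\sum_{l\in S_e}v_l\in\CC^n.$ By (a),
$$X=\sum_e\delta_eY_e+Y,\qquad Y=\sum y_i.$$
By (b), $\sigma_D(z;Y)\le\|Y\|_z\le(n+1)C.$

Let $H\in\cA_z.$ By (T), the number $H(X)$ is at distance at least
$|\delta_e|/2$ either from all $\mu_l$ with $l\in S_e$ or from all
$\mu_l$ with $l\notin S_e.$ Since $\sum H(v_l)=1,$ property (b) shows
that $Y_e$ is $\eta$-splitting with
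$\eta=(n+1)Ce^{-\alpha|\delta_e|/2}.$ By Lemma \ref{split}(a),
$$\sigma_D(z;\delta_eY_e)\le\sup_{t\ge0}
\frac t{\log\big(1+e^{\alpha t/2}/((n+1)C)\big)}<\infty.$$
There are at most $n$ edges, so the first assertion follows.

If $D$ is hyperbolic, then $r_D(z,\cdot)$ is bounded on the unit
sphere by (\ref{bp}), and so the vectors $u_j$ exist. By their choice
and Cramer's rule, the coordinates of $r_D(z,X)X$ in the basis
$(r_D(z,u_j)u_j)_j$ have modulus at most $2.$ Thus the norm
$\sum|X_j|/r_D(z,u_j)$ does not exceed $2n/r_D(z,X).$ By (\ref{bp}),
it is at most $2nC\sigma_D(z;X),$ hence at most
$2nC\widehat\sigma_D(z;X).$ In the other direction,
$\widehat\sigma_D(z;X)\le C\sum|X_j|/r_D(z,u_j)$ by (\ref{bp}) and the
triangle inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}] The necessity is clear. If
$D$ is not hyperbolic, then by Royden's criterion (cf. \cite{JP})
there are $z_\nu\to z\in D$ and unit vectors $X_\nu$ with
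$\kappa_D(z_\nu;X_\nu)\to0.$ By Theorem \ref{slices}, there are unit
vectors $Y_\nu$ with $\sigma_D(z_\nu;Y_\nu)\to0,$ and we may assume
that $Y_\nu\to Y.$

Suppose that $D_{z,Y}$ has two boundary points $a\ne b.$ Take
hyperplanes through $z+aY$ and $z+bY$ which miss $D.$ They are
transversal to $Y,$ so $D_{z_\nu,Y_\nu}$ omits points $a_\nu\to a$ and
$b_\nu\to b.$ Then $\sigma_D(z_\nu;Y_\nu)$ is bounded away from zero,
a contradiction. Hence $\CC\setminus D_{z,Y}$ has at most one point.
\end{proof}

For Theorem \ref{berg} we need a standard consequence of H\"ormander's
estimate. Given a continuous function $\phi$ on a domain, define
$K_\phi$ and $M_\phi$ like $K_D$ and $M_D,$ using the norm
$(\int|f|^2e^{-\phi})^{1/2}.$ We write $a\asymp b$ if $a/b$ lies
between two positive constants.

\begin{lemma}\label{hor} Let $G\subset\CC^n$ be a pseudoconvex domain
containing the ball $\{|w|<\rho\}.$ Let $\phi$ be continuous and
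$\psi$ plurisubharmonic on $G,$ with $\psi\le\phi+N$ for some $N>0.$
Assume that on the ball $\psi-|w|^2/N$ is plurisubharmonic and
$$|\phi|\le N,\qquad\big|\psi-(2n+2)\log|w|\big|\le N.$$
Then, with constants depending only on $n,\rho$ and $N,$
$$K_\phi(0)\asymp1,\qquad M_\phi(0;X)\asymp|X|,\qquad
|\partial\log K_\phi(0)X|\le C|X|.$$
\end{lemma}

\begin{proof} We use H\"ormander's estimate in the following form (cf.
\cite{Blo}). If $\xi$ is a $\bar\partial$-closed $(0,1)$-form on $G$
and $i\bar\xi\wedge\xi\le h\,i\partial\bar\partial\psi$ for a bounded
function $h\ge0,$ then $\bar\partial u=\xi$ has a solution with
$\int|u|^2e^{-\psi}\le\int he^{-\psi}.$

Let $\chi$ be a cut-off function supported in the ball and equal to
$1$ near $0.$ Let $P$ be $1$ or a linear form of norm $1.$ For
$\xi=P\bar\partial\chi$ we may take $h$ constant on the support of
$\bar\partial\chi$ and zero elsewhere. Then $f=\chi P-u$ is
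holomorphic and $\int|f|^2e^{-\phi}\le C.$ The singularity of $\psi$
forces $f$ and $P$ to have the same $1$-jet at $0.$ This gives the
lower bounds. The upper bounds follow from the Cauchy inequalities on
the ball; for the last one, apply them to the reproducing kernel at
$0,$ whose norm is $\sqrt{K_\phi(0)}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{berg}] By (\ref{bp}), condition
(i) is equivalent to an inequality $\sigma_D(z;X)\ge c\|X\|_z.$ Its
right-hand side is a norm, so the inequality passes to
$\widehat\sigma_D$ and, by Theorem \ref{slices}, to $\kappa_D.$ Since
$\kappa_D\le\sigma_D,$ we see that (i) and (ii) are equivalent, and
the estimate for $\kappa_D$ follows.

Let $V_D(z)$ be the volume of the bounded convex balanced domain
$I_z=\{X:\|X\|_z<1\}.$ Then $K_{I_z}(0)=1/V_D(z)$ and
$p_{I_z}(0)=p_D(z).$ Applying (\ref{npz}) to $I_z,$ we get
$V_D\asymp p_D^2.$ We also get the upper bound for $K_Dp_D^2,$ because
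$z+I_z\subset D.$ So in (iii) we may use the affine invariant
$K_DV_D.$
\smallskip

{\it Proof of (i)$\Rightarrow$(iii) and of the estimate for $B_D.$}
Here the constants depend only on $n$ and $\beta_0.$ The proof has
three steps. It uses the function
$$q(w)=\max_{G_0,\dots,G_n\in\cA}
\frac{|\det(G_0,\dots,G_n)|}{|G_0(\hat w)\cdots G_n(\hat w)|},\qquad
w\in D.$$
This function is positive, since $\cA_w$ spans the dual space. It is
continuous, since $|H(\hat w)-1|\le\|w-z\|_z$ for $H\in\cA_z.$ An
affine change of coordinates multiplies $q$ by a constant.

Given $z\in D,$ John's theorem allows us to choose affine coordinates
in which $z=0$ and $|X|\le\|X\|_z\le\sqrt n|X|.$ On the ball
$\mathbb B=\{|w|<1/(2\sqrt n)\}$ we then have
$1/2\le|H(\hat w)|\le3/2$ for $H\in\cA_z.$ Consequently,
$q(w)\asymp q(0)$ and $\|X\|_w\asymp|X|$ on $\mathbb B.$

{\it Step 1.} Let $G_0,\dots,G_n\in\cA_z$ realize $q(z),$ and let
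$v_0,\dots,v_n$ be the dual basis. Then $\sum v_j=\hat z,$ and
$|H(v_j)|\le1$ for $H\in\cA_z.$ Put
$$\omega(w)=\frac{\det(G_0,\dots,G_n)}{G_0(\hat w)\cdots G_n(\hat w)},
\qquad g_{H,j}(w)=H(v_j)\frac{G_j(\hat w)}{H(\hat w)}.$$
Replacing $G_j$ by $H$ turns $\omega$ into $\omega g_{H,j}.$ Hence
\begin{equation}\label{om}
|\omega|\le q,\qquad|\omega g_{H,j}|\le q\qquad\hbox{on }D.
\end{equation}
We claim that
\begin{equation}\label{claim}
\max_{H,j}|g_{H,j}'(z)X|=\max_{H,j}|H(v_j)|\,|G_j(X)-H(X)|
\ge c\|X\|_z.
\end{equation}

Let $\|X\|_z=1$ and let the maximum be at most $\eps,$ where
$0<\eps\le1/(4n+4).$ For each $H\in\cA_z$ there is $j$ with
$|H(v_j)|\ge1/(n+1),$ and then $|G_j(X)-H(X)|\le1/4.$ Among the values
$H(X)$ are $0$ and a number of modulus $1.$ So the set of the points
$G_j(X)$ has diameter at least $1/2.$ By (T), the indices split into
two groups such that the corresponding sets of points are at distance
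at least $1/(2n+2).$ Each $H(X)$ is at distance at least $1/(4n+4)$
from one of these sets. If $v$ is the sum of the $v_j$ over one group,
it follows that
$$\dist(H(v),\{0,1\})\le\eta:=4(n+1)^2\eps,\qquad H\in\cA_z.$$
Interchanging the groups if necessary, we have $|H_0(v)|\le\eta.$ Then
$Y=v-H_0(v)\hat z\in\CC^n$ is $2\eta$-splitting. Moreover,
$\|Y\|_z\ge1-\eta,$ because $G_j(v)=1$ for some $j.$ By (i) and Lemma
\ref{split}(a),
$$c(1-\eta)\le\sigma_D(z;Y)\le1/\log(1+1/(2\eta)).$$
This bounds $\eps$ from below and proves (\ref{claim}).

{\it Step 2.} Among the functions $g_{H,j}$ choose $g_1,\dots,g_n$ so
that the Jacobian of $g=(g_1,\dots,g_n)$ at $0$ has the largest
modulus. By (\ref{claim}) and Cramer's rule, $|g'(0)X|\ge c|X|.$ Also
$|g_i|\le3$ on $\mathbb B.$ So on a smaller ball, with radius
depending only on $n$ and $\beta_0,$
$$|g'(w)X|\asymp|X|,\qquad|g(w)-g(0)|\asymp|w|.$$
Define on $D$ the functions $\phi=(2n+4)\log(q/q(0))$ and
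$$\psi=(2n+4)\log\frac{|\omega|}{q(0)}+\log(1+|g|^2)
+(2n+2)\log|g-g(0)|.$$
Then $\psi$ is plurisubharmonic, and $\psi\le\phi+C$ by (\ref{om}).
The local hypotheses of Lemma \ref{hor} hold on the smaller ball, the
strict plurisubharmonicity coming from $\log(1+|g|^2).$ Since weakly
linearly convex domains are pseudoconvex, the lemma applies.

Up to an additive constant, the function $U=\log K_\phi$ depends
neither on $z$ nor on the coordinates. Its Levi form $\mathcal LU$
equals $M_\phi^2/K_\phi.$ As $z$ was arbitrary, $U$ is smooth on $D$
and
\begin{equation}\label{U}
\mathcal LU(w;X)\ge c\|X\|_w^2,\qquad|\partial U(w)X|\le C\|X\|_w,
\qquad w\in D.
\end{equation}

{\it Step 3.} We remove the weight by the usual device for potentials
with self-bounded gradient (cf. \cite{Zim}). Return to the coordinates
attached to $z,$ and put $W=-e^{-t(U-U(0))},$ where $t=c/(2C^2)$ with
$c,C$ from (\ref{U}). Then
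$$\mathcal LW=t|W|\big(\mathcal LU-t|\partial U|^2\big)
\ge\tfrac12t|W|\mathcal LU.$$
So $W$ is negative and plurisubharmonic on $D.$ By (\ref{U}), on
$\mathbb B$ we have $|W|\asymp1$ and $\mathcal LW(w;X)\ge c|X|^2.$ Let
$\chi\ge0$ be a cut-off function supported in $\mathbb B$ and equal to
$1$ near $0.$ For a large constant $C_2,$ Lemma \ref{hor} applies to
$$\phi=0,\qquad\psi=C_2W+(2n+2)\chi\log|w|.$$
It gives $K_D(0)\asymp1$ and $M_D(0;X)\asymp|X|.$ In invariant terms,
$K_D(z)V_D(z)\asymp1$ and $B_D(z;X)\asymp\|X\|_z.$
\smallskip

{\it Proof of (iii)$\Rightarrow$(i).} Now the constants depend only on
$n.$ Assume that $\beta_D(z,X)>s,$ with $s$ large. Put $\eta=2e^{-s}$
and $R=1/(4\eta),$ and take $Y$ and $H_*$ from Lemma \ref{split}(b).
Choose affine coordinates $w=(w_1,w')$ with origin $z-Y,$ such that
$Y=(1,0)$ and $w_1=H_*(\hat w).$ Each $H\in\cA_z$ then has the form
$$H(\hat w)=1-h+hw_1+\ell(w'),$$
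where $\ell$ is linear and either $|h|\le\eta$ (type $0$) or
$|h-1|\le\eta$ (type $1$). Let $N_i(w')$ be the supremum of
$|\ell(w')|$ over the forms of type $i.$ These are seminorms whose sum
is a norm. Put
$$\nu(t)=\vol\{w':N_0(w')<1,\ N_1(w')<t\},$$
with $\nu=1$ if $n=1.$

For $1/R<|w_1|<R,$ the number $1-h+hw_1$ is within $1/2$ of $1$ for
type $0,$ and within $|w_1|/2$ of $w_1$ for type $1.$ By ($*$),
\begin{equation}\label{inc}
\{1/R<|w_1|<R,\ N_0(w')<1/2,\ N_1(w')<|w_1|/2\}\subset D.
\end{equation}
Let $z_t=(t,0),$ $1/R<t<R.$ If $\|\xi\|_{z_t}<1,$ then testing with
$H_*$ gives $|\xi_1|<t.$ Testing with the other forms then gives
$N_0(\xi')<3$ and $N_1(\xi')<3t.$ Hence
\begin{equation}\label{vol}
V_D(z_t)\le Ct^2\nu(t).
\end{equation}

By John's theorem, $N_0^2$ and $N_1^2$ are comparable to Hermitian
forms. We may choose the coordinates $w'$ so that both forms are
diagonal, with entries $a_j\ge0$ and $b_j\ge0,$ $a_j+b_j>0.$ Then
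$$\nu(x)\asymp\prod_{j=2}^n\min\{1/a_j,x^2/b_j\}.$$
The product is piecewise monomial in $x,$ with at most $n-1$ break
points. So for $L=(\log R)/n$ there is an interval
$(te^{-L},te^L)\subset(1/R,R)$ on which $\nu(x)\asymp\gamma x^{2k},$
with some $\gamma>0$ and some integer $k.$

Let $f\in\cO(D)$ have $L^2$-norm $1.$ On the annulus
$\Omega=\{te^{-L}<|\lambda|<te^L\}$ expand
$\lambda^{k+1}f(\lambda,0)=\sum_{j\in\mathbb Z}f_j(\lambda/t)^j.$ The
mean value inequality on the balanced fibres of (\ref{inc}) gives
$$1\ge c\gamma\int_\Omega|f(\lambda,0)|^2|\lambda|^{2k}
=2\pi c\gamma\sum_j|f_j|^2\int_{-L}^Le^{2jx}\,dx.$$
For $L\ge1$ we have $\sum_j(\int_{-L}^Le^{2jx}dx)^{-1}\le C/L.$ By the
Cauchy--Schwarz inequality, $\gamma t^{2k+2}|f(z_t)|^2\le C/L.$
Together with (\ref{vol}), this shows that
$$K_D(z_t)V_D(z_t)\le C/L.$$
Since $L\to\infty$ as $s\to\infty,$ condition (iii) fails if $\beta_D$
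is unbounded.
\end{proof}

\noindent{\bf Remarks.} (a) Discs lying in lines do not suffice in
Theorem \ref{main}. For $D=(\CC\setminus\{0\})^2,$ $z=(1,1)$ and
$X=(1,2),$ one has $\kappa_D(z;X)=0<\sigma_D(z;X).$

(b) Theorems \ref{main} and \ref{slices} estimate quantities which are
not comparable to each other. Let $D=\{z_1z_2(z_1+z_2-1)\ne0\}$ and
$z=(1,1).$ Each of the lines $z_1=1$ and $z_2=1$ has only one point
outside $D,$ so $\widehat\kappa_D(z;\cdot)=0.$ By Borel's theorem,
every entire curve in $D$ through $z$ lies in one of these two lines.
Hence $\kappa_D(z;(1,1))>0$ by Corollary \ref{zero}.

(c) The Carath\'eodory metric cannot be added to Theorem \ref{berg},
even for $n=1.$ The complement of the middle-thirds Cantor set in the
Riemann sphere, placed in $\CC$ by a M\"obius map, satisfies (i) but
carries no non-constant bounded holomorphic function.

(d) Lemma \ref{L1} is proved by compactness, so the argument gives no
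numerical value for $c_n.$

\begin{thebibliography}{99}

\bibitem{APS} M. Andersson, M. Passare, R. Sigurdsson, {\it Complex
convexity and analytic functionals}, Birkh\"auser, 2004.

\bibitem{BP} A. F. Beardon, Ch. Pommerenke, {\it The Poincar\'e metric
of plane domains}, J. London Math. Soc. (2) 18 (1978), 475--483.

\bibitem{Blo} Z. B\l ocki, {\it The Bergman metric and the
pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005),
2613--2625.

\bibitem{Car} H. Cartan, {\it Sur les syst\`emes de fonctions
holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs
applications}, Ann. Sci. \'Ecole Norm. Sup. 45 (1928), 255--346.

\bibitem{Che} B.-Y. Chen, {\it An essay on Bergman completeness}, Ark.
Mat. 51 (2013), 269--291.

\bibitem{CE} W. Cherry, A. Eremenko, {\it Landau's theorem for
holomorphic curves in projective space and the Kobayashi metric on
hyperplane complements}, arXiv:math/0607743.

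\bibitem{Ere} A. Eremenko, {\it Holomorphic curves omitting five
planes in projective space}, Amer. J. Math. 118 (1996), 1141--1151.

\bibitem{ES} A. Eremenko, M. Sodin, {\it The value distribution of
meromorphic functions and meromorphic curves from the point of view of
potential theory}, St. Petersburg Math. J. 3 (1992), 109--136.

\bibitem{EXZ} A. Eremenko, Z. Xu, T. Zhang, {\it The modified Cartan
conjecture}, arXiv:2609.23674.

\bibitem{Hor} L. H\"ormander, {\it Notions of convexity},
Birkh\"auser, 1994.

\bibitem{JP} M. Jarnicki, P. Pflug, {\it Invariant distances and
metrics in complex analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{Lan} S. Lang, {\it Introduction to complex hyperbolic
spaces}, Springer, 1987.

\bibitem{NPZ2} N. Nikolov, P. Pflug, W. Zwonek, {\it An example of a
bounded $\CC$-convex domain which is not biholomorphic to a convex
domain}, Math. Scand. 102 (2008), 149--155.

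\bibitem{NPZ} N. Nikolov, P. Pflug, W. Zwonek, {\it Estimates for
invariant metrics on $\CC$-convex domains}, Trans. Amer. Math. Soc.
363 (2011), 6245--6256; arXiv:0812.2793.

\bibitem{NT} N. Nikolov, M. Trybu\l a, {\it Gromov hyperbolicity and
the Kobayashi metric on ``convex'' sets}, arXiv:1706.08084.

\bibitem{Yam} K. Yamanoi, {\it Bloch's principle for holomorphic maps
into subvarieties of semi-abelian varieties}, arXiv:2304.05715.

\bibitem{Zai} M. G. Zaidenberg, {\it On hyperbolic embedding of
complements of divisors and the limiting behavior of the
Kobayashi--Royden metric}, Math. USSR-Sb. 55 (1986), 55--70.

\bibitem{Zhe} Z. Zheng, {\it Bergman functions on weakly uniformly
perfect domains II}, arXiv:2607.14980.

\bibitem{Zim} A. Zimmer, {\it Compactness of the
$\bar\partial$-Neumann problem on domains with bounded intrinsic
geometry}, J. Funct. Anal. 281 (2021), 108992.

\end{thebibliography}

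\end{document}
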